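\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\Dg}{\Delta_{[\gamma]}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Mirror Theorem\\[1ex] for the Iwasawa Manifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Popovici showed that the Iwasawa manifold is its own mirror dual: a mirror map identifies its essential deformations with an open subset of its complexified Gauduchon cone, and the variations of Hodge structures on the two sides correspond. We give a short proof based on two facts. On the complex-structure side, the Hodge filtration is spanned by one closed $3$-form, polynomial in the deformation parameter, and its first derivatives. On the metric side, the Hodge bundle of rank $4$ is a constant subspace of the De Rham cohomology. We need neither the Fr\"olicher spectral sequence, nor the sGG property, nor the division of the deformations into classes. We also correct the choice of bases that defines the period coordinates.}

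\section{Introduction}

Mirror symmetry is expected to exchange the complex structures of one Calabi-Yau threefold with the complexified K\"ahler classes of another. On a non-K\"ahler manifold there are no such classes. Popovici [Pop18] proposed to use the classes of Gauduchon metrics instead, and carried out this proposal for the Iwasawa manifold. (A different approach, through torus fibrations, is taken in [LTY15].) The purpose of this paper is to simplify the proof of his theorem.

\subsection{The Gauduchon cone}

A Hermitian metric $\omega$ on a compact complex threefold $X$ is a {\bf Gauduchon metric} if $\partial\bar\partial\omega^2=0$. Its square then has a class in the Aeppli cohomology group
$$H^{2,\,2}_A(X,\,\C)=\ker\partial\bar\partial\,/\,(\mbox{Im}\,\partial+\mbox{Im}\,\bar\partial).$$
These classes form the {\bf Gauduchon cone} $\Gc_X\subset H^{2,\,2}_A(X,\,\R)$ of [Pop15].

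\subsection{The Iwasawa manifold}

The {\bf Iwasawa manifold} $X$ is the quotient of $\C^3$, with the Heisenberg law $z\cdot z'=(z_1+z_1',\,z_2+z_2',\,z_3+z_3'+z_1z_2')$, by the left action of $\Z[i]^3$. The first two coordinates make it a bundle of elliptic curves over the torus $B=\C^2/\Z[i]^2$. It has the holomorphic co-frame
$$\alpha=dz_1,\qquad \beta=dz_2,\qquad \gamma=dz_3-z_1\,dz_2.$$
Its Kuranishi family, computed by Nakamura [Nak75], contains a $4$-dimensional subfamily $(X_t)_{t\in\Dg}$ of {\bf essential deformations}, recalled in \S\ref{section:preliminaries}. Here is the result in brief. The full statement is Theorem \ref{The:mirror}.

\begin{The}[{[Pop18, Theorems 1.2 and 7.3]}] The mirror map is a biholomorphism from the base of the small essential deformations of $X$ onto an open subset of the complexified Gauduchon cone of $X$. It is covered by a $C^\infty$ isomorphism between the variations of Hodge structures (VHS) on the two sides.
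\end{The}

\subsection{Outline of the proof}

The only earlier proof known to us is that of [Pop18]. The later papers [Pop17] and [PSU20] develop its notions in other directions. We compare the two proofs step by step.

\vspace{1ex}

$(I)$\, On the {\bf complex-structure side}, [Pop18] uses Angella's structure equations and harmonic forms on $X_t$, and studies the Fr\"olicher spectral sequence separately for Nakamura's classes of deformations. The holomorphicity of the Hodge filtration is checked at $t=0$ by expanding a non-holomorphic frame. We differentiate the holomorphic volume form $\Omega_t$ with respect to $t$. The derivatives are closed and holomorphic in $t$ because $\Omega_t$ is, and together with $\Omega_t$ they form a frame of $F^2$ (Proposition \ref{Prop:frame}). Holomorphicity, transversality and the identification of the tangent space to $\Dg$ follow for all $t$ at once.

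\vspace{1ex}

$(II)$\, On the {\bf metric side}, [Pop18] lifts $H^{2,\,2}_A(X_t,\,\C)$ to $H^4(X,\,\C)$ by means of the sGG property and a Green operator. The variation of the image is then studied through a further expansion and Bott-Chern cohomology in bidegree $(3,\,1)$. We go in the opposite direction. We take a fixed space of closed $4$-forms and observe that, for every $t$, each of them is the lift of its own $(2,\,2)$-component. So the image does not vary at all (Proposition \ref{Prop:constant}).

\vspace{1ex}

$(III)$\, The {\bf two sides are linked}, as in [Pop18], through the Albanese tori. The period coordinates on both sides come from the frames found in $(I)$, with no computation of signatures. The prescription in [Pop18] for the bases defining these coordinates needs a correction, and we give the necessary and sufficient condition (Proposition \ref{Prop:coordinates}). This point and the terminology of the theorem are discussed in \S\ref{subsection:comments}.

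\vspace{1ex}

The objects in the theorem are all due to Popovici, and the lift to Popovici and Ugarte [PU14]. The case $t=0$ of the formula for the lift is [Pop18, Lemma 6.5]. Recovering $F^2$ and coordinates from the derivatives of the volume form is a classical idea in the K\"ahler case, due to Griffiths [Gri68] and Bryant and Griffiths [BG83]; it is used in [Pop18] for the coordinates and the Yukawa couplings. The study of complex structures on $X$ through linear algebra on $B$ goes back at least to Ketsetzis and Salamon [KS04].

We use no result of [Pop18]. Beyond the Hodge theory of tori, we rely on the Betti numbers $b_1(X)=4$, $b_3(X)=10$ ([Nak75]) and on two general facts about a compact Hermitian threefold ([Sch07, \S2]). First, every Aeppli class has a unique {\it harmonic} representative $h$, characterised by $\partial\bar\partial h=0$, $\partial^\star h=0$ and $\bar\partial^\star h=0$. Second, $H^{2,\,2}_A$ has the same dimension as the Bott-Chern group $H^{1,\,1}_{BC}=\ker d/\mbox{Im}\,\partial\bar\partial$. We also need the bound $\dim H^{2,\,2}_A(X_t,\,\C)\leq4$. It is known from [Ang11], and the Appendix gives a direct proof.

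\section{Preliminaries}\label{section:preliminaries}

Let $\Dg$ be a small ball about $0$ in the space $\C^4$ of $2\times2$ matrices $t=(t_{i\lambda})$. We shall shrink it finitely many times. Put $D=\det t$. The essential deformation $X_t$ is the $C^\infty$ manifold $X$ with the complex structure whose $(1,\,0)$-forms are spanned by
\begin{equation}\label{eqn:coframe}
\alpha_t=\alpha+t_{11}\bar\alpha+t_{12}\bar\beta,\qquad
\beta_t=\beta+t_{21}\bar\alpha+t_{22}\bar\beta,\qquad
\gamma_t=\gamma-D\bar\gamma.
\end{equation}
This is the slice $t_{31}=t_{32}=0$ of Nakamura's family (see also [KS04, Proposition 2.3]). On $X_t$, bidegrees and the operators $\partial,\bar\partial,\star$ refer to this complex structure and to the metric
$$\omega_t=i\alpha_t\wedge\bar\alpha_t+i\beta_t\wedge\bar\beta_t+i\gamma_t\wedge\bar\gamma_t.$$
Braces denote De Rham classes, and $\Hc^k$ is the constant bundle over $\Dg$ with fibre $H^k(X,\,\C)$. We write $\nabla_s$ for the holomorphic derivative with respect to $t$ in the direction $s\in\C^4$. On $\Hc^k$, it is the Gauss-Manin connection. We put
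$$\sigma_t=\alpha_t\wedge\beta_t,\quad \sigma=\sigma_0,\quad \Omega_t=\sigma_t\wedge\gamma_t,\quad
\rho=i\alpha\wedge\bar\alpha+i\beta\wedge\bar\beta,\quad \chi=i\gamma\wedge\bar\gamma.$$

The closed forms $\alpha_t,\beta_t$ make $B$ into a complex torus $B_t$. They span the closed holomorphic $1$-forms of $X_t$ since $b_1=4$, and $X_t\to B_t$ has connected fibres, so $B_t$ is the {\bf Albanese torus} of $X_t$. We identify $H^2(B,\,\C)$ with the space $\Lambda$ of constant $2$-forms on $B$, which we also view as closed forms on $X$. The Hodge decomposition of $B_t$ reads
$$\Lambda=\C\sigma_t\oplus V_t\oplus\C\bar\sigma_t,\qquad
V_t=\langle\alpha_t\wedge\bar\alpha_t,\ \alpha_t\wedge\bar\beta_t,\ \beta_t\wedge\bar\alpha_t,\ \beta_t\wedge\bar\beta_t\rangle.$$
The Hodge filtration $F^1\Hc^2(B)\supset F^2\Hc^2(B)$ has fibres $\C\sigma_t\oplus V_t\supset\C\sigma_t$.

By (\ref{eqn:coframe}), we have
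\begin{equation}\label{eqn:sigma}
\sigma_t=\sigma+\tau(t)+D\bar\sigma,\qquad i\gamma_t\wedge\bar\gamma_t=(1-|D|^2)\,\chi,
\end{equation}
where $\tau:\C^4\to V_0$ is the linear isomorphism
$$\tau(t)=t_{21}\,\alpha\wedge\bar\alpha+t_{22}\,\alpha\wedge\bar\beta-t_{11}\,\beta\wedge\bar\alpha-t_{12}\,\beta\wedge\bar\beta.$$
In particular, $\chi$ is of type $(1,\,1)$ on every $X_t$. Now $d\gamma=-\sigma$, so $d\gamma_t=-\sigma+D\bar\sigma$. Since $V_0\wedge\sigma=V_0\wedge\bar\sigma=0$, we get
\begin{equation}\label{eqn:d}
d\Omega_t=0,\qquad \sigma_t\wedge d\bar\gamma_t=(|D|^2-1)\,\sigma\wedge\bar\sigma\neq0,\qquad d(v\wedge\chi)=0\quad\mbox{for } v\in V_0.
\end{equation}
Thus $\Omega_t$ is a nowhere vanishing holomorphic $3$-form, and $H^{3,\,0}_{\bar\partial}(X_t,\,\C)=\C\Omega_t$.

\section{The Hodge structure of weight three}\label{section:complex}

\subsection{The $(2,\,1)$-part}

The constant $4$-forms on $B$ make up a line, spanned by $\sigma_t\wedge d\bar\gamma_t$ according to (\ref{eqn:d}). Hence, for every $u\in V_t$, there is a unique constant $c$ such that the $(2,\,1)$-form
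$$\Gamma_t(u):=u\wedge\gamma_t+c\,\sigma_t\wedge\bar\gamma_t$$
is $d$-closed. The map $\Gamma_t$ is linear, injective and $C^\infty$ in $t$, and $\Gamma_0(u)=u\wedge\gamma$.

\begin{Def} Let $Z_t=\Gamma_t(V_t)$. The space $H^{2,\,1}_{[\gamma]}(X_t,\,\C)$ is the image of $Z_t$ in $H^{2,\,1}_{\bar\partial}(X_t,\,\C)$.
\end{Def}

This is [Pop18, Definition 4.5]: the closed forms $\Gamma_1(t),\dots,\Gamma_4(t)$ used there are the images under $-\Gamma_t$ of the above basis of $V_t$.\footnote{In the formulae printed there for $\Gamma_2(t)$ and $\Gamma_3(t)$, the sign of the second term must be reversed for these forms to be closed.}

For closed $3$-forms $x,y$, or their classes, put $Q(x,\,y)=-\int_Xx\wedge y$ and $H(x,\,y)=iQ(x,\,\bar y)$. The form $Q$ is symplectic on $H^3(X,\,\R)$, and $H$ is Hermitian.

\begin{Lem}\label{Lem:decomposition} Taking classes gives isomorphisms
$$Z_t\simeq H^{2,\,1}_{[\gamma]}(X_t,\,\C)\qquad\mbox{and}\qquad
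\C\Omega_t\oplus Z_t\oplus\overline{Z_t}\oplus\C\overline{\Omega}_t\simeq H^3(X,\,\C).$$
The four summands are $H$-orthogonal, and $H$ is non-degenerate on each of them.
\end{Lem}

\begin{proof} The summands have distinct bidegrees, so they are $H$-orthogonal. At $t=0$,
\begin{equation}\label{eqn:H}
H(m\wedge\gamma,\,m'\wedge\gamma)=-\int_Xm\wedge\overline{m'}\wedge\chi,\qquad m,m'\in\C\sigma\oplus V_0.
\end{equation}
This is a non-zero multiple of the sesquilinear intersection form of $B$, which is non-degenerate on $\C\sigma$ and on $V_0$. By continuity and conjugation, $H$ is non-degenerate on all four summands for small $t$. By Stokes's theorem, a $\bar\partial$-exact element of $Z_t$ is $H$-orthogonal to $Z_t$, and a $d$-exact element of the direct sum is $H$-orthogonal to the direct sum. So both maps are injective. The first is onto by definition, and the second because $b_3=10$.
\end{proof}

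\subsection{The filtration and the Calabi-Yau isomorphism}

Let $F^3\Hc^3\subset F^2\Hc^3_{[\gamma]}\subset F^1\Hc^3_{[\gamma]}$, or $F^3\subset F^2\subset F^1$ for short, be the subbundles of $\Hc^3$ given by the first one, two and three summands in Lemma \ref{Lem:decomposition}.

\begin{Prop}\label{Prop:frame} For every $t\in\Dg$, the form $\sigma_t$ and its four derivatives $\partial\sigma_t/\partial t_{i\lambda}$ are a basis of $\C\sigma_t\oplus V_t$. The form $\Omega_t$ and its four derivatives $\partial\Omega_t/\partial t_{i\lambda}$ are a basis of $\C\Omega_t\oplus Z_t$.
\end{Prop}

\begin{proof} The form $\nabla_s\sigma_t=\nabla_s\alpha_t\wedge\beta_t+\alpha_t\wedge\nabla_s\beta_t\in\Lambda$ has no $(0,\,2)$-component, so it lies in $\C\sigma_t\oplus V_t$. Moreover, $\nabla_s\gamma_t\in\langle\gamma,\bar\gamma\rangle=\langle\gamma_t,\bar\gamma_t\rangle$. Therefore
$$\nabla_s\Omega_t=a\,\Omega_t+(u\wedge\gamma_t+c\,\sigma_t\wedge\bar\gamma_t)$$
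with $a,c\in\C$ and $u\in V_t$. Since $d\Omega_t=0$ for all $t$, the form $\nabla_s\Omega_t$ is closed. So the term in brackets is closed, which means that it lies in $Z_t$.

At $t=0$, (\ref{eqn:coframe}) and (\ref{eqn:sigma}) give $\nabla_s\sigma_t=\tau(s)$ and $\nabla_s\Omega_t=\tau(s)\wedge\gamma$. Each system of five forms is thus independent at $0$, hence near $0$. Both spaces have dimension $5$.
\end{proof}

Let $\kappa_t:T^{1,\,0}_t\Dg\to H^{2,\,1}_{\bar\partial}(X_t,\,\C)$ be the Kodaira-Spencer map followed by the {\bf Calabi-Yau isomorphism} $[\theta]\mapsto[\theta\lrcorner\Omega_t]_{\bar\partial}$. Here the Kodaira-Spencer class of $s$ is represented by the form $\theta:T^{0,\,1}X_t\to T^{1,\,0}X_t$ such that $T^{0,\,1}X_{t+\varepsilon s}$ is the graph of $\varepsilon\theta+O(\varepsilon^2)$. This convention gives the signs used in [Pop18, \S7].

\begin{Cor}\label{Cor:VHS} $(a)$\, The decomposition of Lemma \ref{Lem:decomposition} is a VHS of weight $3$: the subbundles $F^p$ are holomorphic and $\nabla_sF^p\subset F^{p-1}$.

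$(b)$\, The map $\kappa_t$ is an isomorphism onto $H^{2,\,1}_{[\gamma]}(X_t,\,\C)$, and $\kappa_0(s)=-[\tau(s)\wedge\gamma]_{\bar\partial}$.
\end{Cor}

\begin{proof} $(a)$\, As $\Omega_t$ is polynomial in $t$, Proposition \ref{Prop:frame} gives holomorphic frames of $F^3$ and $F^2$ and shows that $\nabla_sF^3\subset F^2$. By bidegree, $F^1$ is the $Q$-orthogonal of $F^3$, so it is holomorphic. Also by bidegree, $Q$ vanishes on $F^2$. For a section $f$ of $F^2$, we get $Q(\nabla_sf,\,\Omega_t)=-Q(f,\,\nabla_s\Omega_t)=0$, so $\nabla_sf\in F^1$.

$(b)$\, Each form $\varphi_t$ in (\ref{eqn:coframe}) vanishes on $T^{0,\,1}X_t$. Differentiating this relation gives $(\nabla_s\varphi_t)^{0,\,1}=-\theta\lrcorner\varphi_t$. By the Leibniz rule, $\kappa_t(s)=-[(\nabla_s\Omega_t)^{2,\,1}]_{\bar\partial}$. By Proposition \ref{Prop:frame}, the map $s\mapsto(\nabla_s\Omega_t)^{2,\,1}$ is an isomorphism onto $Z_t$. We conclude by Lemma \ref{Lem:decomposition}.
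\end{proof}

\section{Period coordinates on $\Dg$}\label{section:coordinates}

Let $Q_B(m,\,m')=-\int_Bm\wedge m'$ for $m,m'\in\Lambda$, and let $F^2_0$ be the fibre of $F^2$ at $0$.

\vspace{2ex}

\noindent{\bf Setup.} {\it As in [Pop18], fix a real class $\eta_0\in H^3(X,\,\R)$ such that $Q(\Omega_0,\,\eta_0)\neq0$ and $H(\eta_0^{2,\,1},\,\eta_0^{2,\,1})<0$. Equivalently,
$$\eta_0=f_0+\bar f_0,\qquad f_0=\{(a\sigma+v)\wedge\gamma\},\qquad a\in\C\setminus\{0\},\quad v\in V_0,\quad \int_Bv\wedge\bar v>0.$$
(For instance, $a=1$ and $v=\rho$.) Put $\eta_{0,\,B}=a\sigma+\frac12(v+\bar v)+\bar a\bar\sigma$, so that $Q_B(\sigma,\,\eta_{0,\,B})\neq0$. Choose a symplectic basis $\eta_0,\dots,\eta_4,\nu_0,\dots,\nu_4$ of $H^3(X,\,\R)$ starting with $\eta_0$, and classes $\eta_{1,\,B},\dots,\eta_{4,\,B}\in H^2(B,\,\R)$. For $t$ near $0$ and $1\leq j\leq4$, put}
$$z_j(t)=\frac{Q(\Omega_t,\,\eta_j)}{Q(\Omega_t,\,\eta_0)},\qquad
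w_j(t)=\frac{Q_B(\sigma_t,\,\eta_{j,\,B})}{Q_B(\sigma_t,\,\eta_{0,\,B})}.$$

These holomorphic functions do not change when $\Omega_t$ and $\sigma_t$ are rescaled. We call the choice {\bf admissible} if the five linear forms $Q(\cdot,\,\eta_j)$ are independent on $F^2_0$ and the five linear forms $Q_B(\cdot,\,\eta_{j,\,B})$ are independent on $\C\sigma\oplus V_0$.

\begin{Prop}\label{Prop:coordinates} The maps $z=(z_1,\dots,z_4)$ and $w=(w_1,\dots,w_4)$ are both systems of {\bf holomorphic coordinates} near $0$ if and only if the choice is admissible. Admissible choices exist for every $\eta_0$ as above.
\end{Prop}

\begin{proof} By Proposition \ref{Prop:frame}, the differential at $0$ of $t\mapsto\{\Omega_t\}/Q(\Omega_t,\,\eta_0)$ is an isomorphism from $\C^4$ onto the hyperplane of $F^2_0$ on which $Q(\cdot,\,\eta_0)$ vanishes. So $dz$ is invertible at $0$ exactly when $Q(\cdot,\,\eta_1),\dots,Q(\cdot,\,\eta_4)$ are independent on this hyperplane. This is the first admissibility condition. The same argument applies to $\sigma_t$ and $w$.

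For existence, note that $H(f_0,\,f_0)<0$ by (\ref{eqn:H}). So $f_0$ extends to an $H$-orthogonal basis $f_0,\dots,f_4$ of $F^2_0$. Put $\eta_j=f_j+\bar f_j$. The matrix $Q(f_j,\,\eta_k)=-iH(f_j,\,f_k)$ is invertible, which gives the first condition. It is also purely imaginary, so $Q(\eta_j,\,\eta_k)=2\,\mbox{Re}\,Q(f_j,\,\eta_k)=0$ and the $\eta_j$ extend to a real symplectic basis. Finally, the forms $Q_B(\cdot,\,e)$ with $e$ real span the dual of $\C\sigma\oplus V_0$ over $\C$. The non-zero form $Q_B(\cdot,\,\eta_{0,\,B})$ can therefore be completed to a basis by four of them.
\end{proof}

\section{The metric side}\label{section:metric}

\subsection{Gauduchon metrics on $X_0$}

\begin{Lem}\label{Lem:Gauduchon} If $v\in V_0$ is a positive $(1,\,1)$-form on $B_0$, then $v+\chi$ is a Gauduchon metric on $X_0$, and $[(v+\chi)^2]_A=[2v\wedge\chi]_A$.
\end{Lem}

\begin{proof} The form $(v+\chi)^2=v^2+2v\wedge\chi$ is closed by (\ref{eqn:d}), and $v^2$ is a constant multiple of $\sigma\wedge\bar\sigma=-\partial(\gamma\wedge\bar\sigma)$.
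\end{proof}

\subsection{The Hodge bundle of rank $4$ is constant}

The {\bf lift} $Q_{\omega_t}:H^{2,\,2}_A(X_t,\,\C)\to H^4(X,\,\C)$ of [PU14] is defined on real classes as follows, and extended $\C$-linearly. Take the harmonic representative $h$ of the class and the $(3,\,1)$-form $k$ of least $L^2$ norm such that $\bar\partial k=-\partial h$. Then
$$Q_{\omega_t}[h]_A=\{k+h+\bar k\}.$$
The existence of $k$ will be part of the next proof. The image of $Q_{\omega_t}$ is denoted by $\widetilde{H^{2,\,2}_{\omega_t}}$.

Let $p_t:V_0\to V_t$ take a form to its $(1,\,1)$-component on $B_t$. This map commutes with conjugation and is $C^\infty$ in $t$. It is an isomorphism for small $t$, since $p_0$ is the identity.

\begin{Prop}\label{Prop:constant} For every $t\in\Dg$, the map $V_t\ni u\mapsto[u\wedge\chi]_A\in H^{2,\,2}_A(X_t,\,\C)$ is an isomorphism, the lift $Q_{\omega_t}$ is injective, and
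\begin{equation}\label{eqn:lift}
Q_{\omega_t}[p_t(v)\wedge\chi]_A=\{v\wedge\chi\},\qquad v\in V_0.
\end{equation}
In particular, $\widetilde{H^{2,\,2}_{\omega_t}}$ is the $4$-dimensional space $K:=\{V_0\wedge\chi\}$, {\bf independent of $t$}.
\end{Prop}

\begin{proof} Let $v\in V_0$ be real and write $v=c\,\sigma_t+p_t(v)+\bar c\,\bar\sigma_t$. The decomposition of $v\wedge\chi$ into types on $X_t$ is
$$v\wedge\chi=k+h+\bar k,\qquad k=c\,\sigma_t\wedge\chi,\qquad h=p_t(v)\wedge\chi.$$
This form is closed by (\ref{eqn:d}). So $\bar\partial k=-\partial h$, and consequently $\partial\bar\partial h=0$.

The co-frame (\ref{eqn:coframe}) is orthonormal and $\chi$ is a constant multiple of $i\gamma_t\wedge\bar\gamma_t$. Hence $\star$ exchanges $V_t\wedge\chi$ with $V_t$, and $\C\sigma_t\wedge\chi$ with $\C\sigma_t$. Recall that $\partial^\star=-\star\bar\partial\star$ and $\bar\partial^\star=-\star\partial\star$. As $\star h\in V_t$ is closed and of pure type, $h$ is harmonic. Next, $\partial\gamma_t$ is a non-zero element of $\C\sigma_t$, by the conjugate of the second identity in (\ref{eqn:d}). So $k$ is a constant multiple of $\star\,\partial\gamma_t\in\mbox{Im}\,\bar\partial^\star$. It is therefore orthogonal to $\ker\bar\partial$, and is the solution of least norm. This proves (\ref{eqn:lift}).

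Since $p_t$ is onto, all the forms in $V_t\wedge\chi$ are harmonic. So $u\mapsto[u\wedge\chi]_A$ is injective, and it is bijective because $\dim H^{2,\,2}_A(X_t,\,\C)\leq4$ (Lemma \ref{Lem:dimension}). Finally, $Q_{\omega_t}$ has the left inverse $\{x\}\mapsto[x^{2,\,2}]_A$.
\end{proof}

We obtain two isomorphisms
\begin{eqnarray*}
A_t:H^{2,\,1}_{[\gamma]}(X_t,\,\C)\longrightarrow H^{2,\,2}_A(X_t,\,\C), & & [\Gamma_t(u)]_{\bar\partial}\mapsto[\Gamma_t(u)\wedge\bar\gamma_t]_A=[u\wedge\gamma_t\wedge\bar\gamma_t]_A,\\
R_t:H^{2,\,2}_A(X_t,\,\C)\longrightarrow H^{2,\,2}_A(X_0,\,\C), & & [u\wedge\gamma_t\wedge\bar\gamma_t]_A\mapsto[u_0\wedge\gamma\wedge\bar\gamma]_A,
\end{eqnarray*}
where $u_0\in V_0$ is obtained from $u\in V_t$ by replacing $\alpha_t,\beta_t$ with $\alpha,\beta$. Indeed, by Lemma \ref{Lem:decomposition}, Proposition \ref{Prop:constant} and (\ref{eqn:sigma}), each of the three spaces is parametrised bijectively by $u$. (The map $R_t$ is called $B_t$ in [Pop18].)

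\section{The mirror theorem}\label{section:mirror}

\subsection{Statement and proof}

Let $H^{2,\,2}_A(X,\,\Z)$ be the group of real Aeppli classes whose image under $Q_{\omega_0}$ is integral. It is discrete because $Q_{\omega_0}$ is injective.

\begin{Def}[{[Pop18, Definition 7.2]}] The {\bf complexified Gauduchon cone} of $X$ is
$$\widetilde{\Gc}_X=\big(\Gc_X+iH^{2,\,2}_A(X,\,\R)\big)\big/\,2\pi i\,H^{2,\,2}_A(X,\,\Z).$$
The {\bf mirror map} $\Mt:\Dg\to\widetilde{\Gc}_X$ is given by $\Mt(t)=[\omega_0^2]_A+[i\tau(t)\wedge\chi]_A$. Its image $\widetilde{\Gc}_0$ is the {\bf complexified parameter set}.
\end{Def}

Embed the line bundle $\Hc^{2,\,0}(B)=F^2\Hc^2(B)$ in $\Hc^3$ by $\sigma_t\mapsto\{\sigma_t\wedge\gamma_t\}$, and let $\widetilde{\Hc^{2,\,2}_\omega}\subset\Hc^4$ have fibres $\widetilde{H^{2,\,2}_{\omega_t}}$. The filtration on the metric side, with the fibre of index $t$ placed over $\Mt(t)$, is
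\begin{equation}\label{eqn:metric-VHS}
\Hc^3\oplus\Hc^4\ \supset\ F_{\Gc}\Hc^4:=\Hc^{2,\,0}(B)\oplus\widetilde{\Hc^{2,\,2}_\omega}\ \supset\ F'_{\Gc}\Hc^4:=\Hc^{2,\,0}(B).
\end{equation}

We keep the terminology of [Pop18]. A map is {\it canonical} if it is determined by the co-frame (\ref{eqn:coframe}). It is {\it anti-holomorphic} in $t$ if, up to the identifications $\kappa_t$, $R_t$, $Q_{\omega_t}$, it is the multiplication by a form depending anti-holomorphically on $t$. To call (\ref{eqn:metric-VHS}) a {\it VHS} means, as in [Pop18, Conclusion 6.12], that it consists of holomorphic subbundles and is $C^\infty$ isomorphic to the Hodge filtration of the tori $B_t$. An {\it isomorphism of VHS} is an isomorphism of the bundles of rank $5$ that respects their parts of ranks $1$ and $4$.

\begin{The}\label{The:mirror} If the ball $\Dg$ is small enough, the following statements hold.

\vspace{1ex}

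$(i)$\, The map $\Mt$ is a biholomorphism onto the open subset $\widetilde{\Gc}_0$ of $\widetilde{\Gc}_X$.

\vspace{1ex}

$(ii)$\, The metric $\omega_0$ is Gauduchon, and $\Mt(0)=[\omega_0^2]_A\in\Gc_X$.

\vspace{1ex}

$(iii)$\, For every $t\in\Dg$, the composition
$$T^{1,\,0}_t\Dg\stackrel{\kappa_t}{\longrightarrow}H^{2,\,1}_{[\gamma]}(X_t,\,\C)\stackrel{A_t}{\longrightarrow}H^{2,\,2}_A(X_t,\,\C)\stackrel{R_t}{\longrightarrow}H^{2,\,2}_A(X_0,\,\C)=T^{1,\,0}_{\Mt(t)}\widetilde{\Gc}_X$$
is a canonical isomorphism. It is anti-holomorphic in $t$, and at $t=0$ it equals $d\Mt_0$.

\vspace{1ex}

$(iv)$\, The filtration (\ref{eqn:metric-VHS}) is a VHS over $\widetilde{\Gc}_0$. It is $C^\infty$ isomorphic, over $\Mt$, to the VHS $\Hc^3\supset F^2\Hc^3_{[\gamma]}\supset F^3\Hc^3$. On the parts of rank $1$, the isomorphism is the multiplication by $\gamma_t$ and is {\bf holomorphic}. On the parts of rank $4$, it is given by $A_t$ and is {\bf anti-holomorphic}. Both filtrations are $C^\infty$ isomorphic to the Hodge filtration $F^1\Hc^2(B)\supset F^2\Hc^2(B)$ of the Albanese tori.

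\vspace{1ex}

$(v)$\, For every $\eta_0$ as in \S\ref{section:coordinates}, the remaining classes can be chosen so that $z$ is a system of holomorphic coordinates on $\Dg$ near $0$ and $w\circ\Mt^{-1}$ is one on $\widetilde{\Gc}_0$ near $[\omega_0^2]_A$. For every such choice, $z(t)\mapsto w(t)$ is a biholomorphism between neighbourhoods of $z(0)$ and $w(0)$.
\end{The}

\begin{proof} $(i)$ and $(ii)$\, Lemma \ref{Lem:Gauduchon}, applied to $\omega_0=\rho+\chi$, gives $(ii)$ and the formula
$$\Mt(t)=[(2\rho+i\tau(t))\wedge\chi]_A.$$
By Proposition \ref{Prop:constant}, the right-hand side is an affine isomorphism from $\C^4$ to $H^{2,\,2}_A(X,\,\C)$. For small $t$, the real part of $2\rho+i\tau(t)$ is positive, so the real part of the class lies in $\Gc_X$ by Lemma \ref{Lem:Gauduchon}. The quotient by a discrete group of translations is a local biholomorphism. This proves $(i)$.

\vspace{1ex}

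$(iii)$\, The three arrows are canonical isomorphisms by Corollary \ref{Cor:VHS} and \S\ref{section:metric}. The map $A_t$ is the multiplication by $\bar\gamma_t=\bar\gamma-(\det\bar t\,)\,\gamma$, a polynomial in $\bar t$. At $t=0$,
$$R_0A_0\kappa_0(s)=-[\tau(s)\wedge\gamma\wedge\bar\gamma]_A=[i\tau(s)\wedge\chi]_A=d\Mt_0(s).$$

$(iv)$\, The complex-structure side is a VHS by Corollary \ref{Cor:VHS}. By Proposition \ref{Prop:constant}, the fibres of (\ref{eqn:metric-VHS}) are $\C\{\Omega_t\}\oplus K\supset\C\{\Omega_t\}$. These are holomorphic subbundles, since $\Omega_t$ is holomorphic in $t$ and $K$ is constant. For $a\in\C$ and $u\in V_t$, consider the maps
\begin{eqnarray*}
F^1\Hc^2(B)\longrightarrow F^2\Hc^3_{[\gamma]}, & & a\sigma_t+u\mapsto a\{\Omega_t\}+\{\Gamma_t(u)\},\\
F^1\Hc^2(B)\longrightarrow F_{\Gc}\Hc^4, & & a\sigma_t+u\mapsto a\{\Omega_t\}+Q_{\omega_t}[u\wedge\gamma_t\wedge\bar\gamma_t]_A.
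\end{eqnarray*}
They respect the parts of ranks $1$ and $4$, and they are bijective by Lemma \ref{Lem:decomposition} and Proposition \ref{Prop:constant}. They are $C^\infty$, because $\Gamma_t$ is and because the last term equals $-i(1-|D|^2)\{p_t^{-1}(u)\wedge\chi\}$ by (\ref{eqn:sigma}) and (\ref{eqn:lift}). The inverse of the first map followed by the second is the required isomorphism. In rank $4$ it is $Q_{\omega_t}\circ A_t$. In rank $1$ it matches the holomorphic frames $\{\sigma_t\wedge\gamma_t\}$ of $F^3\Hc^3$ and $\sigma_t$ of $\Hc^{2,\,0}(B)$.

\vspace{1ex}

$(v)$\, By $(i)$ and Proposition \ref{Prop:coordinates}, the choices in question are the admissible ones, and they exist. The biholomorphism is $w\circ z^{-1}$.
\end{proof}

Part $(v)$ is phrased in [Pop18] in terms of the real classes $[(\omega_t^{1,\,1})^2]_A$, where $\omega_t^{1,\,1}$ is the $(1,\,1)$-component of $\omega_t$ on $X_0$. By (\ref{eqn:sigma}), $\omega_t^{1,\,1}$ is a positive multiple of a metric of Lemma \ref{Lem:Gauduchon}, and it tends to $\omega_0$ as $t\to0$. So for small $t$ these classes lie in the domain of the chart $w\circ\Mt^{-1}$.

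\subsection{Comments on the statement}\label{subsection:comments}

These comments are not used in the proof. They show that admissibility cannot be omitted and that the terminology cannot be read more strictly.

\vspace{1ex}

$(A)$\, {\it The choice of bases.} The setup of [Pop18, Proposition 6.16] asks for a symplectic basis of $H^2(B,\,\R)$ with ten elements. There is none, as this space has dimension $6$ and $Q_B$ is symmetric. Only the five classes $\eta_{j,\,B}$ enter the definition of $w$, and these are what we have kept.

For $z$, [Pop18, Proposition 5.4] allows any symplectic completion of $\eta_0$, but some completions fail. Take $f_0=\{(\sigma+\rho)\wedge\gamma\}$ and
$$\mu=\{m\wedge\gamma\}\in F^2_0,\qquad m=2\sigma-\rho+\sqrt3\,(i\alpha\wedge\bar\alpha-i\beta\wedge\bar\beta).$$
Then $m\wedge\bar m=(4+2-6)\,\sigma\wedge\bar\sigma=0$ and $m\wedge(\bar\sigma+\rho)=(2-2)\,\sigma\wedge\bar\sigma=0$. By (\ref{eqn:H}), the independent classes $\eta_0$, $\eta_1=\mbox{Re}\,\mu$, $\eta_2=\mbox{Im}\,\mu$ are pairwise $Q$-orthogonal. In any symplectic basis extending them, $Q(\mu,\,\eta_j)=0$ for all $j$. So $z$ is not a system of coordinates.

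\vspace{1ex}

$(B)$\, {\it Anti-holomorphic dependence.} This refers to the multiplier $\bar\gamma_t$, as indicated in [Pop18, Theorem 7.3 $(iv)$], and not to the matrix of the map $(iii)$ in the basis $\partial/\partial t_{i\lambda}$. Indeed, for the column $\varphi_t$ with entries $\alpha_t,\beta_t$, (\ref{eqn:coframe}) gives $\nabla_s\varphi_t=s\bar\varphi_0=s(I-\bar tt)^{-1}(\bar\varphi_t-\bar t\varphi_t)$. The formula for $\kappa_t$ in the proof of Corollary \ref{Cor:VHS} then yields
$$R_tA_t\kappa_t(s)=d\Mt_0\big(s(I-\bar tt)^{-1}\big),$$
which involves both $t$ and $\bar t$.

\vspace{1ex}

$(C)$\, {\it The two VHS.} The connection relevant to (\ref{eqn:metric-VHS}) is that of the tori, as in [Pop18, \S6.4]. The trivial connection of $\Hc^3\oplus\Hc^4$ does not map $F'_{\Gc}\Hc^4$ into $F_{\Gc}\Hc^4$, by Proposition \ref{Prop:frame}. On the complex-structure side, Corollary \ref{Cor:VHS} gives a VHS in the usual sense. The assertion in [Pop18, Theorem 4.10] that $F^1$ is not holomorphic is argued with the forms $\star\overline{\Gamma}_j(t)$ in place of the closed forms $\overline{\Gamma}_j(t)$, and is not part of the mirror theorem.

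\section{Appendix}

The following bound is contained in Angella's computations [Ang11]. We include a proof to keep the paper independent of them.

\begin{Lem}\label{Lem:dimension} For $t$ near $0$, we have $\dim H^{2,\,2}_A(X_t,\,\C)=\dim H^{1,\,1}_{BC}(X_t,\,\C)\leq4$.
\end{Lem}

\begin{proof} We show that every real closed $(1,\,1)$-form $x$ on $X_t$ lies in $V_t+\mbox{Im}\,\partial\bar\partial$. The integral of $x$ is the same on all fibres of $X_t\to B_t$. It is zero, because $\sigma\wedge\bar\sigma$ is exact on $X$ and so $\int_Xx\wedge\sigma\wedge\bar\sigma=0$. Solving the Laplace equation with zero mean on each fibre gives a smooth real function $f$ such that $x-i\partial\bar\partial f$ vanishes on the fibres. We may thus assume that
$$x=y+\gamma_t\wedge b+\bar\gamma_t\wedge\bar b,$$
where the real $(1,\,1)$-form $y$ and the $(0,\,1)$-form $b$ involve only $\alpha_t,\beta_t$ and their conjugates, with coefficients in $C^\infty(X)$.

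Let $\xi$ be the vertical $(1,\,0)$-vector field with $\gamma_t(\xi)=1$, acting on these coefficients. The terms of $dx=0$ containing $\gamma_t\wedge\bar\gamma_t$ give $\bar\xi b=\xi\bar b$. The two sides have different types, so $\bar\xi b=0$. The coefficients of $b$ are then holomorphic on the compact fibres, so $b$ comes from $B_t$. The terms containing $\gamma_t$ alone now give $\xi y=db$. On each fibre the left side has mean zero and the right side is constant, so both vanish. Hence $y$ comes from $B_t$, and $\bar b$ is a holomorphic, thus constant, $1$-form on $B_t$. The remaining terms give
$$-dy=d\gamma_t\wedge b+d\bar\gamma_t\wedge\bar b\qquad\mbox{on } B.$$
A constant exact form on a torus is zero, so both sides vanish. The right side is an $\R$-linear function of the two coefficients of $b$. At $t=0$ it is $-\sigma\wedge b-\bar\sigma\wedge\bar b$, which is injective, so it is injective for small $t$. Thus $b=0$, and $x=y$ is a closed $(1,\,1)$-form on the torus $B_t$. Such a form is constant modulo $\mbox{Im}\,\partial\bar\partial$.
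\end{proof}

\vspace{3ex}

\noindent{\bf References.}

\vspace{1ex}

\noindent[Ang11]\, D. Angella --- {\it The Cohomologies of the Iwasawa Manifold and of Its Small Deformations} --- J. Geom. Anal., DOI 10.1007/s12220-011-9291-z; arXiv:1212.4351.

\vspace{1ex}

\noindent[BG83]\, R. Bryant, P. Griffiths --- {\it Some Observations on the Infinitesimal Period Relations for Regular Threefolds with Trivial Canonical Bundle} --- Arithmetic and Geometry II, Progr. Math. {\bf 36}, Birkh\"auser (1983), 77--102.

\vspace{1ex}

\noindent[Gri68]\, P. Griffiths --- {\it Periods of Integrals on Algebraic Manifolds I, II} --- Amer. J. Math. {\bf 90} (1968), 568--626 and 805--865.

\vspace{1ex}

\noindent[KS04]\, G. Ketsetzis, S. Salamon --- {\it Complex Structures on the Iwasawa Manifold} --- Adv. Geom. {\bf 4} (2004); arXiv:math/0112295.

\vspace{1ex}

\noindent[LTY15]\, S.-C. Lau, L.-S. Tseng, S.-T. Yau --- {\it Non-K\"ahler SYZ Mirror Symmetry} --- Commun. Math. Phys. {\bf 340} (2015), 145--170.

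\vspace{1ex}

\noindent[Nak75]\, I. Nakamura --- {\it Complex Parallelisable Manifolds and their Small Deformations} --- J. Diff. Geom. {\bf 10} (1975), 85--112.

\vspace{1ex}

\noindent[Pop15]\, D. Popovici --- {\it Aeppli Cohomology Classes Associated with Gauduchon Metrics on Compact Complex Manifolds} --- Bull. Soc. Math. France {\bf 143} (2015); arXiv:1310.3685.

\vspace{1ex}

\noindent[Pop17]\, D. Popovici --- {\it Albanese Map and Self-Duality of the Iwasawa Manifold} --- Riv. Mat. Univ. Parma {\bf 9} (2018), 177--190; arXiv:1706.09747.

\vspace{1ex}

\noindent[Pop18]\, D. Popovici --- {\it Non-K\"ahler Mirror Symmetry of the Iwasawa Manifold} --- Int. Math. Res. Not. {\bf 2020}; arXiv:1706.06449. Statement numbers refer to the arXiv text.

\vspace{1ex}

\noindent[PSU20]\, D. Popovici, J. Stelzig, L. Ugarte --- {\it Deformations of Higher-Page Analogues of $\partial\bar\partial$-Manifolds} --- arXiv:2007.15762.

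\vspace{1ex}

\noindent[PU14]\, D. Popovici, L. Ugarte --- {\it Compact Complex Manifolds with Small Gauduchon Cone} --- Proc. London Math. Soc. {\bf 116} (2018), 1161--1186.

\vspace{1ex}

\noindent[Sch07]\, M. Schweitzer --- {\it Autour de la cohomologie de Bott-Chern} --- arXiv:0709.3528.

\end{document}
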